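\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\x}{{\cdot}}

\begin{document}

\title{Integral factorial ratios and root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\noindent For which natural numbers $a_1, \ldots, a_K$ and $b_1, \ldots, b_{K+1}$ with $\sum a_i = \sum b_j$ is the ratio
$$
\frac{(a_1 n)! \cdots (a_K n)!}{(b_1 n)! \cdots (b_{K+1} n)!}
$$
an integer for every natural number $n$? We always cancel factorials common to the numerator and denominator, so that no $a_i$ equals any $b_j$. What remains is recorded as a {\sl tuple} $(a_1, \ldots, a_K; b_1, \ldots, b_{K+1})$, the order on each side being immaterial. A tuple is {\sl integral} if its ratio is always an integer, and {\sl primitive} if its entries have no common factor. For instance, Chebyshev's tuple $(30,1;15,10,6)$ is both. We give a short proof of the following classification, every step of which can be checked by hand.

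\begin{theorem} \label{thm1.1} A primitive tuple is integral if and only if either its ratio is one of
$$
\frac{((a+b)n)!}{(an)! (bn)!}, \qquad \frac{(2an)! (2bn)!}{(an)! (bn)! ((a+b)n)!}, \qquad \frac{(2an)! (bn)!}{(an)! (2bn)! ((a-b)n)!}
$$
for coprime natural numbers $a$ and $b$ (with $a>b$ in the last case), or it is one of the fifty two tuples listed in Section 5.3. These fifty two lie outside the three families. Among them $29$ have $K=2$, $21$ have $K=3$, and $2$ have $K=4$.
\end{theorem}

Vasyunin \cite{V} found these examples and conjectured that there are no others. The first proof is due to Bober \cite{Bober}. Following Rodriguez Villegas \cite{RV}, he passed to algebraic hypergeometric functions and applied their classification by Beukers and Heckman \cite{BH}, which rests on the Shephard--Todd list of finite complex reflection groups. Soundararajan \cite{Sound} then gave an elementary proof, based on the mean squares of sums of saw-tooth functions. It bounds $K$ first, and treats $K=2$, $3$, $4$ by a long case analysis and several computer searches.

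The proof below uses only linear algebra and basic facts about cyclotomic polynomials. It needs no bound on $K$, no hypergeometric functions, no list of groups and no computer. Its one structural ingredient is the classical description of root lattices, which we prove in under a page. Unlike the method of \cite{Sound}, it gives no information when the denominator has two or more extra factorials.

To explain the argument, attach to a tuple the rational function
\begin{equation}
\label{1.1}
F(z) = \frac{(1-z^{a_1}) \cdots (1-z^{a_K})}{(1-z^{b_1}) \cdots (1-z^{b_{K+1}})} = \frac{P(z)}{Q(z)} = 1 + \sum_{k=1}^{\infty} c_k z^k,
\end{equation}
where $P$ and $Q$ are coprime polynomials with $P(0)=Q(0)=1$. They have the same degree, which we call $d$. Denote the absolute value of their resultant by
\begin{equation}
\label{1.2}
\Delta = \prod_{Q(\zeta)=0} |P(\zeta)| = \prod_{P(\xi)=0} |Q(\xi)|.
\end{equation}
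Put $c_0=2$. For an integral tuple, we shall see that the integers $c_{|j-k|}$ are the inner products of a sequence of vectors in ${\mathbb R}^d$. These vectors generate a root lattice of determinant $\Delta$, and shifting the sequence is an isometry of this lattice. If the isometry is a signed permutation of coordinates, then summing a geometric series shows that the tuple lies in one of the three families. For a primitive tuple this can fail only with the lattices $D_4$, $E_6$, $E_7$ and $E_8$, and so we obtain the following result.

\begin{theorem} \label{thm1.2} If a primitive integral tuple lies outside the three families of Theorem \ref{thm1.1}, then $(d,\Delta)$ is one of $(4,4)$, $(6,3)$, $(7,2)$, $(8,1)$.
\end{theorem}

So small a resultant leaves just fourteen candidates for $P$. For each of these, the possible $Q$ are found by comparing a few angles.

Section 2 constructs the lattice, and Section 3 proves what we need about root lattices. Theorem \ref{thm1.2} is deduced in Section 4, and Theorem \ref{thm1.1} in Section 5.

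Several ingredients come from earlier work. The integrality criterion in Lemma \ref{lem2.2} is Landau's \cite{L}, and its restatement in terms of interlacing is in \cite{RV, Bober}. Our inner product is the invariant form of Beukers and Heckman \cite[Section 4]{BH}, who showed that interlacing makes it definite; theirs is the closest earlier argument. Jouve and Rodriguez Villegas \cite{JRV} study this form as a Bezoutian. Fuchs, Meiri and Sarnak \cite{FMS} use the associated lattice and its roots in hyperbolic signature. Iwasaki and Takada \cite[Theorem 1.1]{IT} describe its Gram matrix by Taylor coefficients, as we do, and relate its unimodularity to the resultant. The connection between Chebyshev's tuple and $E_8$ is explained in \cite{RV2}. What we add is the deduction of the whole classification from the lattice, with one isometry producing the infinite families and the determinant locating the sporadic examples.

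\section{The key construction: the lattice of a factorial ratio}

\noindent Write $e(x) = e^{2\pi i x}$, and let $\Phi_m$ be the $m$-th cyclotomic polynomial. We take $\Phi_1 = 1-z$, so that for all $m\ge 1$
\begin{equation}
\label{2.1}
\Phi_m(z) = \prod_{k|m} (1-z^k)^{\mu(m/k)}.
\end{equation}
The first two lemmas translate our problem into one about $P$ and $Q$.

\begin{lemma} \label{lem2.1} Under \eqref{1.1}, tuples correspond bijectively to pairs $(P,Q)$ of coprime products of cyclotomic polynomials such that $\deg P = \deg Q$ and $Q$ has a simple zero at $1$. All entries of the tuple are divisible by $h$ if and only if $F$ is a power series in $z^h$.
\end{lemma}

\begin{proof} By \eqref{2.1}, a quotient of products of cyclotomic polynomials is the same thing as a finite product $\prod_k (1-z^k)^{\gamma_k}$ with integer exponents. The exponents are determined one after another by the Taylor coefficients. The two conditions on $(P,Q)$ say that $\sum k\gamma_k = 0$ and $\sum \gamma_k = -1$, and these are the conditions defining a tuple.

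If $h$ divides every entry, then $F$ is plainly a series in $z^h$. Otherwise let $k$ be the least entry not divisible by $h$. Then $c_k = -\gamma_k \neq 0$.
\end{proof}

We say that $P$ and $Q$ {\sl interlace} if their zeros are simple and alternate around the unit circle. Put
$$
f(x) = \sum_{j=1}^{K} \lfloor a_j x \rfloor - \sum_{j=1}^{K+1} \lfloor b_j x\rfloor.
$$

\begin{lemma} \label{lem2.2} The following are equivalent: the tuple is integral; $f$ is non-negative; $f$ takes only the values $0$ and $1$; the polynomials $P$ and $Q$ interlace.
\end{lemma}

\begin{proof} The function $f$ is a right-continuous step function of period $1$, and it vanishes on some interval $[0,\delta)$. The exponent of a prime $p$ in the factorial ratio is $\sum_{k\ge 1} f(n/p^k)$, so that $f \ge 0$ implies integrality. If instead $f$ is negative on a subinterval of $(0,1)$, choose a large prime $p$ and a fraction $n/p$ in that subinterval. The terms with $k\ge 2$ vanish, and the exponent is negative.

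Away from a discrete set we have $f(x) + f(-x) = 1$, so that $f\ge 0$ implies $f \le 1$. Finally, the jump of $f$ at $x$ equals the order of $F$ at $e(x)$, and at $x=0$ it jumps from $1$ to $0$. Hence $f$ takes only these two values exactly when its jumps are alternately $+1$ and $-1$, which is the interlacing condition.
\end{proof}

\begin{definition} \label{def2.3} The norm of a vector $v$ in Euclidean space is $\ip{v}{v}$, and the roots of a lattice are its vectors of norm $2$. A root lattice is a non-zero lattice which is generated by its roots and in which all inner products are integers. It is irreducible if its roots cannot be divided into two non-empty sets orthogonal to each other. Its determinant is that of the Gram matrix of a basis.
\end{definition}

\begin{proposition} \label{prop2.4} For every primitive integral tuple there are an irreducible root lattice $\Lambda$ of rank $d$ and determinant $\Delta$, an isometry $g$ of $\Lambda$, and a root $r$, such that
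\begin{equation}
\label{2.2}
1 + F(z) = \sum_{k=0}^{\infty} \ip{g^k r}{r} z^k.
\end{equation}
\end{proposition}

\begin{proof} Below $\zeta = e(\beta)$ runs over the $d$ zeros of $Q$, which are simple by Lemma \ref{lem2.2}. Expanding in partial fractions, we have
\begin{equation}
\label{2.3}
F(z) = C + \sum_{\zeta} w_\zeta \frac{\zeta+z}{\zeta-z}, \qquad \text{where} \qquad 2w_\zeta = -\frac{P(\zeta)}{\zeta Q'(\zeta)}.
\end{equation}
Since $F(0)=1$ and $F(\infty)=-1$, we find that $C=0$ and $\sum w_\zeta = 1$. On putting $z=e(x)$ and dividing by $i$, the expansion becomes
$$
\frac{\prod_j \sin (\pi a_j x)}{2\prod_j \sin (\pi b_j x)} = \sum_{\zeta} w_\zeta \cot (\pi(x-\beta)).
$$
Where no sine vanishes, the left side has sign $(-1)^{f(x)}$. At each $\beta$ the function $f$ drops to $0$, so the left side tends to $+\infty$ as $x$ decreases to $\beta$. Therefore every $w_\zeta$ is real and positive. Comparing Taylor coefficients in \eqref{2.3} and taking complex conjugates, we get
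\begin{equation}
\label{2.4}
\sum_{\zeta} 2w_\zeta \zeta^{k} = c_{|k|} \qquad \text{for all } k \in {\mathbb Z},
\end{equation}
where $c_0=2$.

On the $d$-dimensional space ${\mathbb R}[z]/(Q)$ define
$$
\ip{u}{v} = \sum_{\zeta} 2w_\zeta \, u(\zeta) \overline{v(\zeta)}.
$$
By \eqref{2.4}, $\ip{z^j}{z^k}$ is the integer $c_{|j-k|}$. Thus the form is real and symmetric, and it is positive definite because the $w_\zeta$ are positive. Let $\Lambda = {\mathbb Z}[z]/(Q)$, let $g$ be multiplication by $z$, and let $r=1$. The first and last coefficients of $Q$ are $\pm 1$, so $r, gr, \ldots, g^{d-1}r$ is a basis of $\Lambda$ and $g\Lambda = \Lambda$. Hence $\Lambda$ is a root lattice, $g$ is an isometry of it, and \eqref{2.2} holds.

Suppose that the roots are divided into two sets orthogonal to each other. If $c_k \neq 0$, then $g^j r$ and $g^{j+k}r$ lie in the same set for every integer $j$. By primitivity and Lemma \ref{lem2.1}, such $k$ have greatest common divisor $1$. So one set contains all the $g^j r$, and since these span the space, the other set is empty. Thus $\Lambda$ is irreducible.

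Lastly, the Gram matrix of our basis is $V \, \text{diag}(2w_\zeta) \, V^*$, where $V = (\zeta^j)_{j,\zeta}$ is a Vandermonde matrix. As $|\det V|^2 = \prod_\zeta |Q'(\zeta)|$, it follows from \eqref{2.3} that the determinant is $\prod_\zeta |P(\zeta)| = \Delta$.
\end{proof}

\section{Root lattices and their isometries}

\noindent The classification of root lattices goes back to Witt \cite{W}; see \cite[Chapter 4]{CS} for these lattices and their isometries. We include the standard argument for the part that we use. A {\sl signed permutation} of ${\mathbb Z}^m$ is a linear map which permutes the vectors $\pm e_1, \ldots, \pm e_m$, where the $e_j$ form the usual orthonormal basis.

\begin{proposition} \label{prop3.1} Let $\Lambda$ be an irreducible root lattice of rank $d$ and determinant $\Delta$, with $(d,\Delta)$ different from $(4,4)$, $(6,3)$, $(7,2)$ and $(8,1)$. Then $\Lambda$ embeds isometrically in some ${\mathbb Z}^m$ in such a way that every isometry of $\Lambda$ is the restriction of a signed permutation.
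\end{proposition}

\begin{proof} We first find a good basis. Fix a linear form vanishing at none of the finitely many roots, and call a root positive if the form is positive on it. A positive root is {\sl simple} if it is not a sum of two positive roots. By induction on the value of the form, every positive root is a sum of simple roots, so the simple roots generate $\Lambda$. Distinct simple roots $s$ and $t$ satisfy $|\ip{s}{t}| \le 1$ by Cauchy--Schwarz. If $\ip{s}{t}=1$, then one of $\pm(s-t)$ would be a positive root, and $s$ or $t$ would not be simple. So $\ip{s}{t}$ is $0$ or $-1$.

Any linear relation among the simple roots may be written as $\sum x_s s = \sum y_t t$, with non-negative coefficients and with no root on both sides. The two sides have inner product at most $0$, so both vanish, and applying the linear form shows that all coefficients are zero. Thus the simple roots are a basis.

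Now form the graph on this basis in which $s$ and $t$ are joined when $\ip{s}{t}=-1$. If it were disconnected, then $\Lambda$ would be an orthogonal sum of two root lattices. Norms in a root lattice are even, so each root would lie in one of the summands, contradicting irreducibility. The graph has no cycle, since the sum of the vertices of a cycle would have norm at most $0$. It is therefore a tree.

If this tree had a vertex of degree at least $4$, or two vertices of degree $3$, it would contain a path (possibly a single vertex) with four further vertices adjacent to it. Twice the sum of the vertices of the path, plus those four vertices, would have norm $8+8-16=0$, which is impossible. So the tree is either a path, or consists of three paths with $p_1-1$, $p_2-1$, $p_3-1$ vertices, each attached by one end to a central vertex, where $2\le p_1 \le p_2 \le p_3$.

By induction, a path with $p-1$ vertices has Gram determinant $p$. In the branched case we have $d=p_1+p_2+p_3-2$, and expanding the determinant at the central vertex gives
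$$
\Delta = p_1p_2p_3 \Big( 2 - \sum_{j=1}^{3} \frac{p_j-1}{p_j} \Big) = p_1p_2p_3 \Big( \frac 1{p_1} + \frac 1{p_2} + \frac 1{p_3} - 1\Big).
$$
This is positive only for the triples $(2,2,p)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. The triple $(2,2,2)$ and the last three give the four excluded values of $(d,\Delta)$. Two cases remain. In both we use that an isometry $g$ of $\Lambda$ permutes the shortest non-zero vectors of the dual lattice $\Lambda^*$, which consists of the vectors in the real span of $\Lambda$ having integer inner product with all of $\Lambda$.

For the triple $(2,2,p)$ with $p \ge 3$, we have $d\ge 5$, and we may identify the simple roots with $e_1-e_2, \ldots, e_{d-1}-e_d, e_{d-1}+e_d$ in ${\mathbb Z}^d$. Then $\Lambda^* = {\mathbb Z}^d \cup ({\mathbb Z}+\frac 12)^d$. Since $d/4>1$, its shortest non-zero vectors are the $\pm e_j$, and so $g$ is a signed permutation.

For a path, put $m=d+1$ and identify the simple roots with $e_1-e_2, \ldots, e_{d}-e_{m}$ in ${\mathbb Z}^m$. If $d=1$ then $g=\pm 1$, so suppose that $d\ge 2$. Here $\Lambda^*$ consists of the orthogonal projections $\overline{x}$ of the vectors $x\in {\mathbb Z}^m$ to the hyperplane of coordinate sum zero. The norm of $\overline{x}$ is $\frac 1m \sum_{j<k} (x_j-x_k)^2$. If $\overline{x} \neq 0$ this is at least $(m-1)/m$, with equality just for the $2m$ distinct vectors $\pm \overline{e}_j$. Hence $g\overline{e}_j = \epsilon_j \overline{e}_{\sigma(j)}$ for some signs $\epsilon_j$ and some permutation $\sigma$. Since $\ip{\overline{e}_j}{\overline{e}_k} = -1/m$ whenever $j\neq k$, the signs are all equal. Thus $g$ is the restriction of the signed permutation $e_j \mapsto \epsilon_1 e_{\sigma(j)}$.
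\end{proof}

\section{The infinite families: Proof of Theorem \ref{thm1.2}}

\noindent Take a primitive integral tuple for which $(d,\Delta)$ is none of the four pairs in Theorem \ref{thm1.2}. By Propositions \ref{prop2.4} and \ref{prop3.1}, the identity \eqref{2.2} holds with $g$ a signed permutation of ${\mathbb Z}^m$ and $r \in {\mathbb Z}^m$ of norm $2$. Thus $r = s+t$, where $s$ and $t$ are unit vectors along two different coordinate axes. Note that $g$ permutes the axes.

Suppose first that the axes of $s$ and $t$ lie in different cycles, of lengths $a$ and $b$. Then $g^a s = \epsilon s$ and $g^b t = \eta t$ for some signs $\epsilon$ and $\eta$. With $u = \epsilon z^a$ and $v = \eta z^b$, the identity \eqref{2.2} gives
\begin{equation}
\label{4.1}
F(z) = \frac{1}{1-u} + \frac{1}{1-v} - 1 = \frac{1-uv}{(1-u)(1-v)}.
\end{equation}
Suppose next that they lie in the same cycle. Then $g^a s = \epsilon t$ and $g^b t = \eta s$ for some signs $\epsilon$ and $\eta$, and natural numbers $a$ and $b$ whose sum is the length of the cycle. Defining $u$ and $v$ as before, we obtain
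\begin{equation}
\label{4.2}
F(z) = \frac{2+u+v}{1-uv} - 1 = \frac{(1+u)(1+v)}{1-uv}.
\end{equation}
In both cases $a$ and $b$ are coprime, by Lemma \ref{lem2.1}.

Recall that $F$ has a pole at $z=1$. This rules out $\epsilon=\eta=-1$ in \eqref{4.1}, and forces $\epsilon=\eta=1$ in \eqref{4.2}. After exchanging $a$ and $b$ if necessary, $F$ is therefore one of
$$
\frac{1-z^{a+b}}{(1-z^a)(1-z^b)}, \qquad \frac{(1+z^a)(1+z^b)}{1-z^{a+b}}, \qquad \frac{1+z^{a+b}}{(1-z^a)(1+z^b)}.
$$
Since $1+z^k = (1-z^{2k})/(1-z^k)$, the tuple is, after any cancellation,
$$
(a+b;\, a,b), \qquad (2a,2b;\, a,b,a+b), \qquad \text{or} \qquad (2a+2b, b;\, a+b, 2b, a).
$$
These are the three families, the last with $a+b$ in place of $a$. This proves Theorem \ref{thm1.2}.

Conversely, every member of these families is integral. Indeed, the function $H(x,y) = \lfloor x+y \rfloor - \lfloor x \rfloor - \lfloor y \rfloor$ takes only the values $0$ and $1$. Using $\lfloor 2x \rfloor - \lfloor x\rfloor = \lfloor x+\frac 12\rfloor$, we see that for the three ratios in Theorem \ref{thm1.1} the function $f(x)$ equals, respectively,
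$$
H(ax,bx), \qquad 1 - H(ax+\tfrac 12, bx+\tfrac 12), \qquad H((a-b)x, bx+\tfrac 12).
$$
So Lemma \ref{lem2.2} applies.

\section{Classifying the sporadic examples: Proof of Theorem \ref{thm1.1}}

\noindent It remains to examine the interlacing pairs $(P,Q)$ with $(d,\Delta)$ as in Theorem \ref{thm1.2}. Both polynomials are products of distinct $\Phi_m$ of degree at most $8$. The table below lists all such $m\ge 3$, with the arguments (in degrees) of the zeros of $\Phi_m$ in the upper half plane, and the values $\Phi_m(\pm 1)$.

{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c||c|l|c|c|}
\hline
m & \text{Zeros} & \Phi_m(1) & \Phi_m(-1) & m & \text{Zeros} & \Phi_m(1) & \Phi_m(-1) \\
\hline
3 & 120 & 3 & 1 & 9 & 40,\ 80,\ 160 & 3 & 1 \\
4 & 90 & 2 & 2 & 14 & 25\frac 57,\ 77\frac 17,\ 128\frac 47 & 1 & 7 \\
6 & 60 & 1 & 3 & 18 & 20,\ 100,\ 140 & 1 & 3 \\
5 & 72,\ 144 & 5 & 1 & 15 & 24,\ 48,\ 96,\ 168 & 1 & 1 \\
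8 & 45,\ 135 & 2 & 2 & 16 & 22\frac 12,\ 67\frac 12,\ 112\frac 12,\ 157\frac 12 & 2 & 2 \\
10 & 36,\ 108 & 1 & 5 & 20 & 18,\ 54,\ 126,\ 162 & 1 & 1 \\
12 & 30,\ 150 & 1 & 1 & 24 & 15,\ 75,\ 105,\ 165 & 1 & 1 \\
7 & 51\frac 37,\ 102\frac 67,\ 154\frac 27 & 7 & 1 & 30 & 12,\ 84,\ 132,\ 156 & 1 & 1 \\
\hline
\end{array}
$$
}

\subsection{The fourteen candidates for $P$} In either product in \eqref{1.2}, the zeros of each cyclotomic factor contribute an integer. The contribution of any set of these factors therefore divides $\Delta$.

Suppose that $d$ is even. Since $Q(1)=0$ and non-real zeros come in pairs, we have $Q = (1-z^2)R$, where neither $R$ nor $P$ has a real zero. So $P(1)P(-1)$ divides $\Delta$, which is $1$, $3$ or $4$ according as $d$ is $8$, $6$ or $4$. Now $\Phi_m(1)\Phi_m(-1)$ equals $1$ for $m=12$, $15$, $20$, $24$, $30$; it equals $3$ for $m=3$, $6$, $9$, $18$; it equals $4$ for $m = 4$, $8$, $16$; and for the other $m$ in the table it is $5$ or $7$. As $P$ has no repeated factor, its possible values are
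$$
\Phi_{30},\ \Phi_{15},\ \Phi_{20},\ \Phi_{24} \ \ (d=8); \qquad \Phi_9,\ \Phi_{18},\ \Phi_3\Phi_{12},\ \Phi_6\Phi_{12} \ \ (d=6); \qquad \Phi_{12},\ \Phi_8 \ \ (d=4).
$$

Suppose now that $d=7$ and $\Delta=2$. Then $P=(1+z)S$ and $Q=(1-z)R$, where $S$ and $R$ have degree $6$ and no real zeros. Each of $P(1)=2S(1)$ and $Q(-1)=2R(-1)$ divides $2$, so that $S(1)=R(-1)=1$. From the table,
\begin{equation}
\label{5.1}
S \in \{ \Phi_{14},\ \Phi_{18},\ \Phi_6\Phi_{10},\ \Phi_6\Phi_{12} \}, \qquad R \in \{ \Phi_7,\ \Phi_9,\ \Phi_3\Phi_5,\ \Phi_3\Phi_{12}\}.
\end{equation}

\subsection{Finding $Q$} List in increasing order the arguments in $(0,180]$ of the zeros of $P$, and call the open intervals between consecutive ones the {\sl gaps}. For either parity of $d$ there are $\frac 12 \deg R$ gaps, and $P$ and $Q$ interlace exactly when $R$ has a zero in every gap.

The next table gives all $R$ which pass this test, subject to \eqref{5.1} when $d=7$. Polynomials are named by their indices, so that $3\x5$ means $\Phi_3\Phi_5$. The last column sets aside those $R$ for which $F$ is a function of $z^2$, $z^3$ or $z^7$, since their tuples are not primitive.

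{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|l|}
\hline
d & P & \text{Zeros of } P & R & \text{Imprimitive} \\
\hline
8 & 30 & 12,\ 84,\ 132,\ 156 & 7,\ 18,\ 3\x5,\ 3\x8,\ 3\x12,\ 4\x5,\ 4\x8,\ 4\x12 & \\
 & 15 & 24,\ 48,\ 96,\ 168 & 9,\ 14,\ 4\x8,\ 4\x10,\ 4\x12,\ 6\x8,\ 6\x10,\ 6\x12 & \\
 & 20 & 18,\ 54,\ 126,\ 162 & 7,\ 9,\ 14,\ 18,\ 3\x8,\ 3\x12,\ 6\x8,\ 6\x12 & 4\x8,\ 4\x12 \\
 & 24 & 15,\ 75,\ 105,\ 165 & 7,\ 9,\ 14,\ 18,\ 4\x5,\ 4\x10 & 4\x8,\ 4\x12,\ 3\x4\x6 \\
\hline
7 & 2\x14 & 25\frac 57,\ 77\frac 17,\ 128\frac 47,\ 180 & 9,\ 3\x5,\ 3\x12 & 7 \\
 & 2\x18 & 20,\ 100,\ 140,\ 180 & 7,\ 3\x5,\ 3\x12 & \\
 & 2\x6\x10 & 36,\ 60,\ 108,\ 180 & 7,\ 9 & \\
 & 2\x6\x12 & 30,\ 60,\ 150,\ 180 & 7,\ 9 & \\
\hline
6 & 9 & 40,\ 80,\ 160 & 5,\ 8,\ 4\x6 & 3\x6 \\
 & 18 & 20,\ 100,\ 140 & 8,\ 10,\ 3\x4 & 3\x6 \\
 & 3\x12 & 30,\ 120,\ 150 & 5,\ 8 & \\
 & 6\x12 & 30,\ 60,\ 150 & 8,\ 10 & \\
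\hline
4 & 12 & 30,\ 150 & 3,\ 6 & 4 \\
 & 8 & 45,\ 135 & 3,\ 6 & 4 \\
\hline
\end{array}
$$
}

We go through the first row; the others are read off in the same way. The gaps are $(12,84)$, $(84,132)$ and $(132,156)$. Of the four sextics, $\Phi_7$ and $\Phi_{18}$ have a zero in each gap, while $\Phi_9$ and $\Phi_{14}$ miss the third. Each of the quartics $\Phi_5$, $\Phi_8$, $\Phi_{12}$ fills the first and third gaps, and the second can then be filled by $\Phi_3$ or $\Phi_4$, but not by $\Phi_6$. Any other $R$ is composed of factors among $\Phi_3$, $\Phi_4$, $\Phi_6$, $\Phi_{10}$, and misses the third gap.

\subsection{The fifty two examples} By Lemmas \ref{lem2.1} and \ref{lem2.2}, every entry in the column headed $R$ gives an integral tuple, which we compute from \eqref{2.1}. The last row gives $(8,1;4,3,2)$ and $(8,3;6,4,1)$, which belong to the third family, with $a=4$ and $b=1$, $3$. The other thirteen rows give the following tuples, in the order of the table.

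{\small
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|lll|}
\hline
P & \multicolumn{3}{c|}{\text{Tuples}} \\
\hline
30 & (30,5,3;15,10,7,6) & (30,9,5;18,15,10,1) & (30,1;15,10,6) \\
 & (30,5,4;15,10,8,6) & (30,5,4;15,12,10,2) & (30,3,2;15,10,6,4) \\
 & (30,5,3,2;15,10,8,6,1) & (30,5,3;15,12,10,1) & \\
15 & (15,1;9,5,2) & (15,7;14,5,3) & (15,1;8,5,3) \\
 & (15,2;10,4,3) & (15,6,1;12,5,3,2) & (15,4;8,6,5) \\
 & (15,2;10,6,1) & (15,4;12,5,2) & \\
20 & (20,1;10,7,4) & (20,3;10,9,4) & (20,7,2;14,10,4,1) \\
 & (20,9,6;18,10,4,3) & (20,1;10,8,3) & (20,6,1;12,10,3,2) \\
 & (20,3,2;10,8,6,1) & (20,3;12,10,1) & \\
24 & (24,4,1;12,8,7,2) & (24,4,3;12,9,8,2) & (24,7,4;14,12,8,1) \\
 & (24,9,6,4;18,12,8,3,2) & (24,1;12,8,5) & (24,5,2;12,10,8,1) \\
\hline
2\x14 & (14,3;9,7,1) & (14,1;7,5,3) & (14,6,4;12,7,3,2) \\
2\x18 & (18,3,2;9,7,6,1) & (18,2;9,6,5) & (18,4;12,9,1) \\
2\x6\x10 & (10,6,1;7,5,3,2) & (10,6;9,5,2) & \\
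2\x6\x12 & (12,2;7,4,3) & (12,2;9,4,1) & \\
\hline
9 & (9,1;5,3,2) & (9,4;8,3,2) & (9,2;6,4,1) \\
18 & (18,4,3;9,8,6,2) & (18,5,3;10,9,6,1) & (18,1;9,6,4) \\
3\x12 & (12,3;6,5,4) & (12,3;8,6,1) & \\
6\x12 & (12,1;8,3,2) & (12,5;10,4,3) & \\
\hline
12 & (12,1;6,4,3) & (12,3,2;6,6,4,1) & \\
\hline
\end{array}
$$
}

These are fifty two distinct primitive tuples, of which $29$ have $K=2$, $21$ have $K=3$, and $2$ have $K=4$. A member of the three families has $K\le 2$. If it has $K=2$, then it contains two disjoint pairs of entries of the form $\{k,2k\}$, each pair straddling the semicolon. None of our $29$ tuples with $K=2$ has this shape, so all fifty two lie outside the families. Together with Section 4, this proves Theorem \ref{thm1.1}.

\end{document}
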